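\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

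\title[Blow-up for the higher-order nonlinear Schr\"odinger equation]{Finite-time blow-up for the higher-order nonlinear Schr\"odinger equation on a finite interval and on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth solutions of the higher-order nonlinear Schr\"odinger equation $iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^{\lambda-1}u$ can blow up in finite time. The result holds for every sufficiently large real power $\lambda$, all $\beta>0$ and $\alpha,\delta\in\R$, and real $\kappa$ of either sign. It applies on the whole line and also on a finite interval with zero boundary data, where the $L^2$ norm is nonincreasing. The initial data are smooth, compactly supported, and arbitrarily small in every Sobolev space below the scaling index. In particular, any amount of third-order dispersion destroys global regularity for the one-dimensional defocusing Schr\"odinger equation with a large power. The singularity is asymptotically self-similar. Its profile is constructed by factoring a third-order operator through an explicit contour integral and solving a two-parameter matching problem, without computer assistance. Compactly supported data and the boundary conditions are then handled by a Fredholm argument and the Kato smoothing effect.
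\end{abstract}

\maketitle

\section{Introduction}

We study singularity formation for the higher-order nonlinear Schr\"odinger (HNLS) equation on the interval $(0,\ell)$ with zero boundary data,
\begin{equation}\label{ibvp}
\begin{aligned}
&iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^{\lambda-1}u,\quad 0<x<\ell,\ 0<t<T,\\
&u(x,0)=u_0(x),\\
&u(0,t)=u(\ell,t)=u_x(\ell,t)=0,
\end{aligned}
\end{equation}
and for the corresponding Cauchy problem on $\R$. Throughout, $\beta>0$, $\alpha,\delta\in\R$ and $\kappa\in\R\setminus\{0\}$. Since $\kappa$ is real, the nonlinearity supplies no mass, and smooth solutions of \eqref{ibvp} satisfy
\begin{equation}\label{mass}
\frac{d}{dt}\|u(t)\|_{L^2(0,\ell)}^2=-\beta|u_x(0,t)|^2.
\end{equation}
The scaling index associated with the third-order term is $s_c:=\frac12-\frac3{\lambda-1}$.

The HNLS equation originates in the theory of ultrashort optical pulses \cite{kh}. Mayo, Mantzavinos and \"Ozsar{\i} \cite{mmo} proved that \eqref{ibvp} is locally well-posed in $H^s(0,\ell)$, even with nonzero boundary data and complex $\kappa$. Their results cover all large powers when $\frac12<s\le2$, $s\ne\frac32$, and the powers $2\le\lambda\le\frac{7-2s}{1-2s}$ when $0\le s<\frac12$. For $2\le\lambda<7$ their lifespan depends only on the $L^2$ norm, which is controlled by \eqref{mass}. For larger powers, the local theory leaves open whether smooth solutions exist for all time. We show that in general they do not.

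\begin{theorem}[Blow-up on a finite interval]\label{int-t}
There is an absolute constant $\lambda_0$ such that the following holds for every real $\lambda\ge\lambda_0$. Let $\beta,\ell>0$, $\alpha,\delta\in\R$, $\kappa\in\R\setminus\{0\}$ and $x_*\in(0,\ell)$. For every sufficiently small $T>0$ there is $u_0\in C_c^\infty(0,\ell)$ for which \eqref{ibvp} has a unique solution
\[
u\in C([0,T);H^3(0,\ell))\cap C^1([0,T);L^2(0,\ell)),
\]
and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T^-$. More precisely, with $Q\not\equiv0$ the profile of Theorem \ref{prof-t} below,
\begin{equation}\label{rate}
\lim_{t\to T^-}\ \sup_x\ \bigg|\,[3|\kappa|(T-t)]^{\frac1{\lambda-1}}|u(x,t)|-\Big|Q\Big(\frac{x-x_*}{[3\beta(T-t)]^{1/3}}\Big)\Big|\,\bigg|=0,
\end{equation}
while $u(t)$ converges in $L^2$ as $t\to T^-$. Moreover, $\|u_0\|_{H^s}\to0$ as $T\to0^+$ for every $0\le s<s_c$.
\end{theorem}

\begin{theorem}[Blow-up on the whole line]\label{line-t}
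Theorem \ref{int-t} also holds for the Cauchy problem, with $(0,\ell)$ replaced by $\R$ and the boundary conditions omitted.
\end{theorem}

The inequality $s<s_c$ is the negation of the hypothesis $\lambda\le\frac{7-2s}{1-2s}$ of \cite{mmo}. Thus, for large powers, as soon as that hypothesis fails the lifespan of smooth solutions has no positive lower bound on any ball of $H^s$ centered at the origin. Also, the theorems involve no focusing condition. When $\beta=0$ and $\alpha\kappa>0$, conservation of energy makes every $H^1(\R)$ solution global, whatever the power. By Theorem \ref{line-t}, this fails for every $\beta>0$ once $\lambda\ge\lambda_0$.

Both theorems rest on the existence of a self-similar solution. From now on we write
\[
p:=\lambda-1,\qquad \sigma:=\frac3p,\qquad N(v):=i|v|^pv,\qquad \jb y:=(1+y^2)^{1/2}.
\]

\begin{theorem}[Self-similar profile]\label{prof-t}
For every sufficiently large real $p$ there are $\omega>0$ and a nonzero $Q\in C^3(\R;\C)$ such that
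\begin{equation}\label{prof}
Q'''+yQ'+\mu Q=N(Q),\qquad \mu:=\sigma+i\omega,
\end{equation}
and, for all $y\in\R$ and $R\ge1$,
\begin{equation}\label{decay}
|Q(y)|\le C_p\jb y^{-\sigma},\qquad \|Q'\|_{L^2(|y|>R)}\le C_pR^{-\frac12-\sigma}.
\end{equation}
Consequently, $L^{-\mu}Q(x/L)$ with $L=[3(T-t)]^{1/3}$ solves $v_t+v_{xxx}=N(v)$ for $t<T$.
\end{theorem}

We do not compute $\lambda_0$, we make no claim for $7\le\lambda<\lambda_0$, and we do not prove that the blow-up is stable. The main difficulties are the following.
\begin{enumerate}[label=(\roman*),leftmargin=8mm,itemsep=1mm]
\item We know of no analogue of Glassey's convexity argument \cite{gl} for HNLS. There is also no ground state from which to bifurcate. Indeed, a real cubic symbol always has a real zero, so solitary waves resonate with linear waves. In optics this is known as Cherenkov radiation \cite{wmlc,ak}.
\item The profile uses this radiation. Informally, $Q$ is a pulse with a negative carrier frequency which emits a wave of positive frequency. The recoil pushes the pulse to higher frequency, while further mass tunnels out through a turning point. Self-similarity requires two balance conditions, which we solve by the Poincar\'e--Miranda theorem. One of the required signs is that of $p-9$ (see \eqref{q-exp}).
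\item For a fixed power, the radiation of a broad pulse is smaller than every power of its inverse width. We take the width and the power large together. The nonlinear region is then governed by a scalar integro-differential equation, in which the radiation can be bounded from above and from below (Lemma \ref{model-l}).
\item The profile is not in $L^2$ and does not satisfy the boundary conditions. Furthermore, high frequencies travel from the singularity to the boundary in arbitrarily short time. We show that the resulting boundary correction nevertheless stays bounded up to the blow-up time (Theorem \ref{bdry-t}).
\end{enumerate}

Earlier work on HNLS is mostly devoted to well-posedness. We refer to \cite{lau,car} for the Cauchy problem with cubic nonlinearities, to \cite{amo24,amo26} for the local theory with general powers on the half-line, and to \cite{fam} for global weak solutions on the half-line. The dispersive blow-up of \cite{bpss} is a linear focusing effect produced by slowly decaying data. To our knowledge, blow-up from smooth compactly supported data with real $\kappa$ has not been established before for any power.

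Self-similar blow-up has been constructed near the mass-critical power for the nonlinear Schr\"odinger (NLS) equation \cite{mrs,bmr} and the generalized Korteweg--de Vries equation \cite{koch,lan}, and with computer assistance for the three-dimensional cubic NLS equation \cite{ds,df}. Blow-up for defocusing NLS is known in energy-supercritical cases; see \cite{mrrs} and the preprint \cite{oai}, which also takes the power large. Our matching through an Airy turning point has a counterpart in \cite{bmr}. The idea of truncating a profile at the cost of finitely many conditions is borrowed from \cite{mrrs,li}, and \cite{li} also treats the linearized flow as an operator-valued convolution equation.
\\[2mm]
\noindent\textbf{Structure.} Section \ref{lin-s} contains the linear estimates for the profile equation, and Theorem \ref{prof-t} is proved in Section \ref{prof-s}. Section \ref{evo-s} treats the linearized evolution and the boundary correction. Theorems \ref{int-t} and \ref{line-t} are proved in Section \ref{nl-s}. The two contour integrals used in Section \ref{lin-s} are analyzed in Appendix \ref{app-s}.

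\section{Linear estimates for the profile equation}\label{lin-s}

The equation $\psi_\tau+\psi_{yyy}+y\psi_y+\mu\psi=0$ is solved by the rescaled Airy flow
\begin{equation}\label{S-def}
S(\tau)f(y):=e^{-\mu\tau}\big(e^{-t(\tau)\partial^3}f\big)(e^{-\tau}y),\qquad t(\tau):=\tfrac13(1-e^{-3\tau}).
\end{equation}
Since $\jb\xi|e^{it\xi^3}-1|\le C|\xi|$ for $0\le t\le1$, we have
\begin{equation}\label{zhid}
\|e^{-t\partial^3}f-f\|_{H^1(\R)}\le C\|f'\|_{L^2(\R)},\qquad 0\le t\le1.
\end{equation}

We look for a profile with large $\omega$. Set $\omega=2/b$, $y=b^{-2/3}(3+bx)$ and $Q(y)=b^{-1/p}P(x)$. Then \eqref{prof} becomes
\begin{equation}\label{P-eq}
\cL P=N(P),\qquad \cL:=\partial_x^3+c\,\partial_x+2i+b\sigma,\qquad c=c(x):=3+bx.
\end{equation}
We write $b=3\ve^3$ and $\zeta=-\ve x$, and we assume that
\begin{equation}\label{eps-range}
p^{-1}(\log p)^{-2}\le\ve\le200\,p^{-1}.
\end{equation}
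In Sections \ref{lin-s}, \ref{prof-s} and Appendix \ref{app-s}, $p$ is large and the positive constants $C,c_0$ are independent of $p$ and $\ve$. We write $O^*(A)$ for a quantity bounded by $C(\log p)^CA$.

\subsection{Factorization}
Let $k=k(x)$ be the positive root of $k^3-ck-2=0$. At $x=0$ this polynomial is $(k-2)(k+1)^2$, so $x=0$ is a turning point for the other two roots. We have
\begin{equation}\label{k-prop}
k(0)=2,\qquad k'=\frac{bk^2}{2(1+k^3)},\qquad k\simeq(1+b|x|)^{-1}\quad(x\le0).
\end{equation}
The next two lemmas are proved in Appendix \ref{app-s}. The solutions in them, and their derivatives, depend continuously on $(x,b)$.

\begin{lemma}[Radiative solution]\label{rad-l}
There is a solution of $\cL\Phi=0$ such that, for $x\le0$ and $\phi:=\Phi'/\Phi$,
\begin{equation}\label{phi-est}
|\Phi|\simeq k^\sigma,\qquad \phi=ik(1+O(b)),\qquad \phi'=O(b).
\end{equation}
For $x\le0$, the function $q:=-c-\frac34\phi^2-\frac32\phi'$ satisfies $q=q_0+O(b)$ with $q_0$ real and $\ve^2\zeta\le q_0\le3\ve^2\zeta$. Moreover,
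\begin{equation}\label{q-exp}
q=\ve^2\zeta+i\,\frac{p-9}{3p}\,\ve^3+O\big(\ve^4(1+\zeta^2)\big).
\end{equation}
\end{lemma}

\begin{lemma}[Outgoing solution]\label{out-l}
There is a solution of $\cL P_+=0$ such that $|P_+|$ is positive and decreasing on $\R$, and $x^{\sigma+j}P_+^{(j)}$ is bounded as $x\to+\infty$ for each $j\ge0$, locally uniformly in $b$. With $B:=\Bi+i\Ai$ and a constant $C_{p,b}\ne0$,
\begin{equation}\label{out-exp}
(\partial_x+i)^jP_+=C_{p,b}\,e^{-ix}(-\ve)^j\big[B^{(j)}(\zeta)+O^*(\ve)|B(\zeta)|\big],\qquad j=0,1,2,\quad 0\le\zeta\le2\log p.
\end{equation}
\end{lemma}

The equation $\cL\Phi=0$ reads $\phi''+3\phi\phi'+\phi^3+c\phi+2i+b\sigma=0$, and so
\[
\cL=(\partial_x^2+\phi\,\partial_x+c+\phi^2+2\phi')(\partial_x-\phi).
\]
Put $a:=\frac32\phi$ and fix a continuous branch of $\Phi^{1/2}$ on $x\le0$. For any function $P$, the functions $W:=\Phi^{1/2}P$ and $\Psi:=\Phi^{1/2}(P'-\phi P)$ then satisfy
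\begin{equation}\label{factor}
W'=aW+\Psi,\qquad \Psi''=q\Psi+\Phi^{1/2}\cL P.
\end{equation}
Suppose $\cL P=iVP$. Where $W$ and $\Psi$ do not vanish, set $w:=W'/W$ and $m:=\Psi'/\Psi$. Since $\Psi=(w-a)W$,
\begin{equation}\label{ricc}
\frac{P'}P=w-\frac a3,\qquad w'=(a-w)(w-m)+a',\qquad m'=q-m^2-\frac{iV}{a-w}.
\end{equation}
For $0\le\zeta\le2\log p$, Lemma \ref{rad-l} and \eqref{k-prop} give
\begin{equation}\label{coef}
a=3i+O^*(\ve^2),\qquad q=O^*(\ve^2),\qquad |\Re a|+|a'|+|\Im q|\le C\ve^3.
\end{equation}

\subsection{Logarithmic derivatives near the turning point}
We recall from \cite[Chapter 11]{olv} that $\Im(B'/B)=-1/(\pi|B|^2)$ and that, as $\zeta\to\infty$,
\[
-\frac{\Ai'}{\Ai}=\sqrt\zeta+\frac1{4\zeta}+O(\zeta^{-5/2}),\qquad \frac{B'}B=\sqrt\zeta-\frac1{4\zeta}+O(\zeta^{-5/2}).
\]
Hence we can fix an absolute constant $z_0\ge2$ such that, for $\zeta\ge z_0$,
\begin{equation}\label{kappa}
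\tfrac23\sqrt\zeta\le\Re\frac{B'}B\le\tfrac32\sqrt\zeta,\qquad 1+\tfrac14\zeta^{-3/2}\le\varkappa(\zeta):=\frac{-\Ai'/\Ai}{\Re(B'/B)}\le\tfrac32.
\end{equation}

\begin{lemma}\label{mplus-l}
Let $w_+,m_+$ be the functions $w,m$ associated with $P_+$. For $0\le\zeta\le2\log p$, both are equal to $-\ve B'(\zeta)/B(\zeta)+O^*(\ve^2)$. At $\zeta=\log p$ we have $\Im m_+\le-c_0\ve^2(\log p)^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{out-exp} and \eqref{coef}, $w_+=-\ve B'/B+O^*(\ve^2)$ and $w_+'=O^*(\ve^2)$. The second identity in \eqref{ricc} then gives $m_+=w_++O^*(\ve^2)$. The third, with $V=0$, gives
\[
\frac d{d\zeta}\Im m_+=-\ve^{-1}\Im q+2\ve^{-1}\Re m_+\,\Im m_+.
\]
On $\frac12\log p\le\zeta\le\log p$ we have $\ve^{-1}\Im q\ge\ve^2/4$ by \eqref{q-exp}, and $-\ve^{-1}\Re m_+\simeq(\log p)^{1/2}$. We integrate this linear equation over that interval. The initial value contributes $O(e^{-c_0(\log p)^{3/2}})$, which is smaller than any power of $\ve$, and the source term gives the claimed bound.
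\end{proof}

\begin{lemma}\label{mminus-l}
On $\zeta\ge1$ there is a solution of $m_-'=q-m_-^2$, continuous in $(x,b)$, with $\Re m_-\ge\frac12\ve\sqrt\zeta$. For $1\le\zeta\le2\log p$,
\[
m_-=-\ve\Ai'(\zeta)/\Ai(\zeta)+O^*(\ve^2),\qquad \Im m_-\ge-\ve^3.
\]
\end{lemma}

\begin{proof}
For $\zeta\ge1$ we have $\frac14\ve^2\zeta\le\Re q\le|q|\le4\ve^2\zeta$. The Lax--Milgram theorem, with Neumann datum $1$ at $x=-1/\ve$, yields a nontrivial solution of $\Psi_-''=q\Psi_-$ with $\Psi_-',|q|^{1/2}\Psi_-\in L^2(-\infty,-1/\ve)$. Every solution in this class satisfies
\begin{equation}\label{weyl}
\overline{\Psi_-(x)}\,\Psi_-'(x)=\int_{-\infty}^x\big(|\Psi_-'|^2+q|\Psi_-|^2\big)\,dx'.
\end{equation}
Therefore $\Psi_-$ has no zeros and is unique up to a factor. Let $m_-=\Psi_-'/\Psi_-$. The lower bound for $\Re m_-$ follows from \eqref{weyl} and $|\Psi_-(x)|^2\le2\int_{-\infty}^x|\Psi_-\Psi_-'|$. In particular, $|\Psi_-|$ decreases exponentially as $x\to-\infty$, locally uniformly in $b$. Continuity in $b$ follows from this decay, compactness and uniqueness.

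The function $A(x)=\Ai(-\ve x)$ solves $A''=\ve^2\zeta A$. Integrating the derivative of the Wronskian gives
\[
m_-(x)-\frac{A'(x)}{A(x)}=\int_{-\infty}^x\big(q-\ve^2\zeta\big)(x')\,\frac{\Psi_-(x')A(x')}{\Psi_-(x)A(x)}\,dx'=O^*(\ve^2),
\]
by \eqref{q-exp} and because the quotient is at most $e^{-\ve(x-x')/2}$ in modulus. Finally, take imaginary parts in \eqref{weyl}. By \eqref{q-exp}, $\Im q>0$ for $\zeta\le(\log p)^2$, and the remaining range contributes $O(e^{-c_0(\log p)^2})|\Psi_-(x)|^2$.
\end{proof}

\section{The self-similar profile: proof of Theorem \ref{prof-t}}\label{prof-s}

We shoot from $+\infty$ with two parameters,
\[
(\Lambda,z)\in\Pi:=\big[(\log p)^{-1},200\big]\times\big[z_0,\log p\big].
\]
They determine
\[
\gamma:=\frac\Lambda p,\qquad \ve:=\frac\gamma{\sqrt z},\qquad x_0:=-\frac z\ve,\qquad x_1:=x_0-(\log p)^3,
\]
and \eqref{eps-range} holds. We also set $\eta:=\exp(-(\log p)^{3/2})$, which is smaller than any fixed power of $1/p$. The potential $V:=|P|^p$ will be $O(\eta)$ outside $[x_1,x_0]$. All estimates are uniform on $\Pi$.

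\subsection{The right tail}

\begin{lemma}\label{right-l}
Equation \eqref{P-eq} has a solution on $[x_0,\infty)$ with $P(+\infty)=0$ and $P'\in H^2(x_0,\infty)$, whose Cauchy data at $x_0$ are continuous on $\Pi$ and satisfy
\[
\tfrac12\eta\le V(x_0)\le2\eta,\qquad |w(x_0)-w_+(x_0)|+|m(x_0)-m_+(x_0)|\le C\eta^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\cX_0=\{f\in C_0(\R):f'\in H^2\}$, with norm $\|f\|_{L^\infty}+\|f'\|_{H^2}$. By \eqref{S-def} and \eqref{zhid}, $\|S(\tau)\|_{\cX_0\to\cX_0}\le Ce^{-\sigma\tau}$. Thus $\int_0^\infty S(\tau)\,d\tau$ is a right inverse of $\partial_y^3+y\partial_y+\mu$ with norm at most $Cp$. The change from $y$ to $x$ costs only a fixed power of $b$. Hence $\cL$ has a right inverse $G$ on $\cX_0$ with $\|G\|\le p^C$, and $G$ is strongly continuous in $b$.

Let $P_*=\eta^{1/p}P_+/P_+(x_0)$, and note that $\eta^{1/p}\to1$. By \eqref{out-exp}, $\Re(P_*'/P_*)=O(\gamma)$ on $[x_0-1,x_0]$. Since $|P_+|$ is decreasing,
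\[
|P_*|\le\eta^{1/p}(1+C/p)\quad\text{on }[x_0-1,\infty).
\]
For $j=1,2,3$, the function $f=P_*^{(j)}$ solves $(\cL+jb)f=0$, so
\[
\big(2\Re(\bar ff'')-|f'|^2+c|f|^2\big)'=b(1-2\sigma-2j)|f|^2\le-b|f|^2.
\]
The expression being differentiated vanishes at $+\infty$. It is $O(1)$ at $x_0-1$, by \eqref{out-exp} and the equation. Therefore $\|P_*'\|_{H^2(x_0-1,\infty)}\le Cb^{-1/2}$.

Let $\chi_0$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Consider the map
\[
f\mapsto G\big(\chi_0(\cdot-x_0)N(P_*+f)\big)
\]
on the ball $\|f\|_{\cX_0}\le\eta^{1/2}$. On the disk of radius $\eta^{1/p}(1+C/p)$, the function $N$ and its derivatives up to order four are bounded by $Cp^4\eta$. By the chain rule, the size and the Lipschitz constant of the map are both at most $p^C\eta$. It is thus a uniform contraction, and its fixed point $f$ is continuous on $\Pi$. Then $P=P_*+f$ has the stated properties, since $\cX_0$ embeds in $C_b^2(\R)$.
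\end{proof}

\subsection{The nonlinear region}
We first study the scalar equation that governs $V$.

\begin{lemma}\label{model-l}
Let $0<\Lambda_*\le400$ and $0<\theta\le\frac18$. Suppose that $v\in C^1[0,t_*]$ is positive, $v_0:=v(0)\le\theta\Lambda_*$, and
\begin{equation}\label{model}
\dot v=\Lambda_*v\,(1-n+\Re E+\rho),\qquad n(t):=\int_0^tv\,dt',\qquad E(t):=\int_0^te^{-3i(t-t')}v(t')\,dt',
\end{equation}
where $|\rho|\le\theta$. Let $t_0:=\Lambda_*^{-1}\big(8\log(\Lambda_*/v_0)+9\big)$. Then, with an absolute constant $C$:
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=8mm]
\item $v\le C\Lambda_*$ and $n\le2+C(\Lambda_*^2+\theta)$ on $[0,t_*]$.
\item If $t_*\ge t_0$, then $v(t_*)\le Ce^{-\Lambda_*(t_*-t_0)/4}$.
\item If $t_*\ge t_0$ and $\Lambda_*\ge100$, then $n(t_*)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof uses the positivity of
\begin{equation}\label{pos}
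n(t)-\Re E(t)=\int_0^t\big(1-\cos3(t-t')\big)v(t')\,dt'.
\end{equation}
It gives $\dot v\le2\Lambda_*v$, and so $v\le v_0+2\Lambda_*n$. Suppose $n$ reaches $\frac32$ at a time $t_1$. Then $v(t_1)\le4\Lambda_*$. Keeping only $t'\le t_1$ in \eqref{pos} and integrating, we find $\int_{t_1}^t(n-\Re E)\ge\frac32(t-t_1)-1$. Hence
\begin{equation}\label{vdec}
v(t)\le4\Lambda_*e^{\Lambda_*}e^{-\Lambda_*(t-t_1)/4},\qquad t\ge t_1.
\end{equation}
In all cases, therefore, $|E|\le n\le C$ and $v\le C\Lambda_*$. It follows that $\int|\dot v|\le C\Lambda_*$, and one integration by parts gives $|E|\le C\Lambda_*$. Next, since $\frac d{dt}|E|^2=2v\Re E$, equation \eqref{model} integrates to
\begin{equation}\label{energy}
\frac{2(v-v_0)}{\Lambda_*}=n(2-n)+|E|^2+2\int_0^t\rho v\,dt'.
\end{equation}
Thus $n(n-2)\le C(\Lambda_*^2+\theta)$, which proves (i).

While $n\le\frac32$, identity \eqref{energy} gives
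\begin{equation}\label{grow}
\dot n=v\ge v_0+\tfrac18\Lambda_*n,
\end{equation}
and so $\Lambda_*\ge v_0+\frac18\Lambda_*n\ge v_0e^{\Lambda_*t/8}$. If $t_*\ge t_0$, the time $t_1$ therefore exists and $t_1+9/\Lambda_*\le t_0$. Now (ii) follows from \eqref{vdec}.

For (iii), suppose that $n\le3$ on $I=[t_1,t_1+9/\Lambda_*]$. By \eqref{grow}, $n(t')\le\frac32e^{-\Lambda_*(t_1-t')/8}$ for $t'\le t_1$. Integrating by parts in \eqref{pos}, we obtain for $t\in I$
\[
n-\Re E\le9\int_0^t(t-t')n(t')\,dt'\le\frac9{\Lambda_*^2}\Big(\frac32(72+64)+\frac{243}2\Big)\le\frac3{10}.
\]
So $v$ increases on $I$, and $v\ge v(t_1)\ge3\Lambda_*/16$ there. Then $n(t_1+9/\Lambda_*)\ge\frac32+\frac{27}{16}>3$, a contradiction.
\end{proof}

\begin{lemma}\label{core-l}
The solution of Lemma \ref{right-l} extends to $[x_1,\infty)$, with
\begin{equation}\label{exit}
|w(x_1)|+|m(x_1)|\le C\gamma,\qquad \tfrac12\le|P(x_1)|\le1,\qquad V(x_1)\le e^{-(\log p)^2/16}.
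\end{equation}
The mismatch $\cE_0:=m(x_1)-m_-(x_1)$ satisfies
\begin{equation}\label{signs}
\begin{aligned}
\Re\cE_0&\le-p^{-3}\ \text{ if }\Lambda=(\log p)^{-1},&\qquad \Re\cE_0&\ge p^{-3}\ \text{ if }\Lambda=200,\\
\Im\cE_0&\le-p^{-3}\ \text{ if }z=\log p,&\qquad \Im\cE_0&\ge p^{-3}\ \text{ if }z=z_0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_*=-\Re m(x_0)$ and $\Lambda_*=p\gamma_*$. By Lemmas \ref{mplus-l} and \ref{right-l} and \eqref{kappa},
\[
\gamma_*=\ve\Re\frac{B'(z)}{B(z)}+O^*(p^{-2}),\qquad \tfrac12\Lambda\le\Lambda_*\le2\Lambda,\qquad |m(x_0)|\le C\gamma,\qquad (w-m)(x_0)=O^*(p^{-2}).
\]
Put $t=x_0-x$ and $v=V/(3\gamma_*)$, and define $n,E$ as in \eqref{model}. Let $[0,t_*]\subseteq[0,(\log p)^3]$ be the maximal interval on which the solution exists and $|w|+|m|+V\le p^{-1}\log p$. On this interval, \eqref{ricc} and \eqref{coef} give
\[
\frac{dm}{dt}=\frac V3+O^*(p^{-2}),\qquad \frac d{dt}(w-m)=-3i(w-m)-\frac V3+O^*(p^{-2}).
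\]
Consequently,
\begin{equation}\label{mw}
m=m(x_0)+\gamma_*n+O^*(p^{-2}),\qquad w=m-\gamma_*E+O^*(p^{-2}).
\end{equation}
Since $\dot v=-pv\Re(w-a/3)$, equation \eqref{model} holds with $\rho=O^*(p^{-1})$. Also $\eta\le v(0)\le p^2\eta$. Thus Lemma \ref{model-l} applies with $\theta=p^{-1/2}$. Part (i) and \eqref{mw} improve the assumed bound to $|w|+|m|+V\le C\gamma$, so $t_*=(\log p)^3$. As $t_0\le C(\log p)^{5/2}$, part (ii) gives the bound for $V(x_1)$. Since $\Re(P'/P)=O(\gamma)$ on $[x_1,x_0]$, we also have $|P(x_1)|=1+o(1)$. This proves \eqref{exit}.
\\[2mm]
\noindent\textbf{The real part.} By \eqref{mw} and Lemma \ref{mminus-l},
\[
\Re\cE_0=\gamma_*\big(n(t_*)-1-\varkappa(z)+O^*(p^{-1})\big).
\]
If $\Lambda=(\log p)^{-1}$, then by Lemma \ref{model-l}(i) and \eqref{kappa} the last factor is at most $C(\log p)^{-2}-\frac14(\log p)^{-3/2}$. If $\Lambda=200$, it is at least $\frac14$ by Lemma \ref{model-l}(iii). This gives the first line of \eqref{signs}.
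\\[2mm]
\noindent\textbf{The imaginary part.} Here one more order of accuracy is needed. By \eqref{coef},
\[
-\frac{iV}{a-w}=-\frac V3+\frac{iVw}9+O^*(p^{-3}),\qquad V\Re w=\frac{V'}p+O(p^{-4}).
\]
Hence, by \eqref{ricc}, $J:=\Im m-V/(9p)$ satisfies $J'=-2(\Re m)J+O^*(p^{-3})$. Since $V\le2\eta$ at both endpoints,
\[
\Im m(x_1)=(1+o(1))\Im m_+(x_0)+O^*(p^{-3}).
\]
If $z=z_0$, this equals $(1+o(1))\ve/(\pi|B(z_0)|^2)$, whereas $\Im m_-(x_1)=O^*(p^{-2})$. If $z=\log p$, it is at most $-c_0\ve^2(\log p)^{-1/2}$ by Lemma \ref{mplus-l}, whereas $\Im m_-(x_1)\ge-\ve^3$. This gives the second line of \eqref{signs}.
\end{proof}

\subsection{The left tail and the choice of parameters}
We continue $P$ to $x\le x_1$ as the solution of the truncated equation
\begin{equation}\label{trunc}
\cL P=f,\qquad f:=iP\min\big\{|P|^p,\ \eta k^2/|P|\big\}.
\end{equation}
The right-hand side is locally Lipschitz in $P$ and satisfies $|f|\le\eta k^2$. So the solution exists on $(-\infty,x_1]$ and depends continuously on the parameters. Set
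\[
h_\pm:=m_-\pm\tfrac12\phi,\qquad Y:=P'-\phi P,\qquad Z:=Y'-h_-Y.
\]
Then $Z=\Phi^{-1/2}(\Psi'-m_-\Psi)$, and \eqref{factor} gives $Z'=-h_+Z+f$. By Lemmas \ref{rad-l} and \ref{mminus-l}, $\Re h_\pm\ge\gamma/3$ on $(-\infty,x_1]$. At $x_1$ we have $Z=\cE_0Y$ and $|Y|=|w-a||P|\simeq1$. Therefore
\[
\cE(\Lambda,z):=\frac1{Y(x_1)}\Big[Z(x_1)-\int_{-\infty}^{x_1}e^{-\int_x^{x_1}h_+}f(x)\,dx\Big]=\cE_0+O(\eta/\gamma),
\]
and $\cE$ is continuous on $\Pi$ by dominated convergence. By \eqref{signs}, $\Re\cE$ has opposite signs on one pair of opposite sides of $\Pi$, and $\Im\cE$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem, $\cE$ vanishes at some point of $\Pi$. We fix such a point and show that the truncation in \eqref{trunc} is inactive.

Since $\cE=0$, we have $Z(x)=\int_{-\infty}^xe^{-\int_{x'}^xh_+}f(x')\,dx'$. As $k$ is increasing, $|Z|\le3\eta k^2/\gamma$. Because $k'/k=O(b)$ is much smaller than $\gamma$, solving $Y'=h_-Y+Z$ from $x_1$ gives
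\begin{equation}\label{Y-dec}
Y=Y_0+Y_1,\qquad Y_0(x):=Y(x_1)e^{-\int_x^{x_1}h_-},\qquad |Y_1|\le C\eta\gamma^{-2}k^2.
\end{equation}
Normalize $\Phi(x_1)=1$, which preserves \eqref{phi-est}. Write $P=P_0+P_1$, where $(P_j/\Phi)'=Y_j/\Phi$ and $P_1(x_1)=0$. By \eqref{k-prop},
\begin{equation}\label{P1}
|P_1|\le C\eta\gamma^{-2}b^{-1}k^\sigma\le k^\sigma/p.
\end{equation}

To estimate $P_0$, let $t=x_1-x$, $W_0=\Phi^{1/2}P_0$ and $\Psi_0=\Phi^{1/2}Y_0$. Then $W_0'=aW_0+\Psi_0$, and $\Psi_0$ is a multiple of $\Psi_-$. We have $|\Psi_0|\le Ce^{-\gamma t/2}$ and $|q|\le C\gamma^2(1+\gamma t)$. Hence $|\Psi_0''|\le C\gamma^2e^{-\gamma t/3}$ and, by integration from $-\infty$, $|\Psi_0'|\le C\gamma e^{-\gamma t/3}$.

For $0\le t\le p^{3/2}$ we have $|a|\simeq1$, $|\Re a|+|a'|\le Cb$ and $|\Phi|=1+O(p^{-3/2})$. In this range, $D:=W_0+\Psi_0/a+\Psi_0'/a^2$ satisfies
\[
D'=aD+O(\gamma^2e^{-\gamma t/3}).
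\]
Also $D(x_1)=O(\gamma)$, because $W_0+\Psi_0/a=wW_0/a$ at $x_1$. Thus $|D|\le C\gamma$. Moreover, $|\Psi_0/a|\le(|P(x_1)|+C\gamma)e^{-\gamma t/3}$, since $\Re(m_--a'/a)\ge\gamma/3$. Together with \eqref{P1}, this yields
\begin{equation}\label{near}
|P|\le|P(x_1)|e^{-\gamma t/3}+C/p,\qquad 0\le t\le p^{3/2}.
\end{equation}
In particular, $|P_0/\Phi|\le C/p$ at $t=p^{3/2}$. The integral of $|Y_0/\Phi|\le Ce^{-\gamma t/3}$ over $t\ge p^{3/2}$ is less than $1/p$. Therefore
\begin{equation}\label{far}
|P|\le Ck^\sigma/p,\qquad t\ge p^{3/2}.
\end{equation}
In the range of \eqref{near}, we get $|P|^{p+1}\le CV(x_1)\le\eta k^2$ from \eqref{exit}. In the range of \eqref{far}, we get $|P|^{p+1}\le(C/p)^pk^3\le\eta k^2$. Hence $f=N(P)$, and $P$ is a nonzero solution of \eqref{P-eq} on $\R$.

It remains to verify \eqref{decay}, for which the constants may depend on $p$. As $x\to-\infty$, \eqref{k-prop}, \eqref{Y-dec} and \eqref{far} give $P=O(|x|^{-\sigma})$ and $P'=\phi P+Y=O(|x|^{-1-\sigma})$. Near $+\infty$, Lemma \ref{right-l} shows that $Q$ and $Q''$ are bounded and $Q'''\in L^2$. By \eqref{prof}, the function $Q_1=Q+Q''/y$ satisfies
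\[
yQ_1'=(-\mu+i|Q|^p)Q_1+O(y^{-1}).
\]
So $y^\sigma|Q_1|$ is bounded, and hence so is $y^\sigma|Q|$. Finally, \eqref{prof} gives $Q'=-Q'''/y+O(y^{-1-\sigma})$. This completes the proof of Theorem \ref{prof-t}.\qed

\section{Linear estimates on the whole line and on a finite interval}\label{evo-s}

Fix $p>20$ large enough for Theorem \ref{prof-t}, together with the corresponding $Q$ and $\mu$. From now on, constants may depend on $p$, $Q$, the coefficients of the equation, $\ell$ and $x_*$, but not on $T$.

We will use the smoothing estimates of Kenig, Ponce and Vega \cite[Theorem 3.5]{kpv}: the solution of $U_t+U_{xxx}=F$, $U(0)=U_0$ on $\R$ satisfies
\begin{equation}\label{kpv}
\|U_x\|_{L_t^\infty L_x^2}+\|U_{xx}\|_{L_x^\infty L_t^2}\le C\big(\|U_0'\|_{L^2}+\|F\|_{L_x^1L_t^2}\big).
\end{equation}

\subsection{The linearized flow}
Let $\cX=\{f\in L^p(\R):f'\in L^2\}$, $\cY=L^p\cap L^\infty$ and $\cZ=L^1\cap L^2$, so that $H^1\subset\cX\subset\cY$. By \eqref{S-def}, \eqref{zhid} and the dispersive bound $\|e^{-t\partial^3}\|_{L^{r'}\to L^r}\le Ct^{-\frac13(1-\frac2r)}$, $2\le r\le\infty$,
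\begin{equation}\label{S-est}
\|S(\tau)f\|_\cY\le Ce^{-2\tau/p}\|f\|_\cX,\qquad \|S(\tau)f\|_\cY\le C(1+\tau^{-1/3})e^{-2\tau/p}\|f\|_\cZ.
\end{equation}
For $0<\nu<2/p$, define spaces of measurable functions on $\R\times(0,\infty)$ by the norms
\[
\|\psi\|_{\cY_\nu}:=\big\|e^{\nu\tau}\|\psi(\tau)\|_\cY\big\|_{L^2_\tau\cap L^\infty_\tau},\qquad \|f\|_{\cZ_\nu}:=\big\|e^{\nu\tau}\|f(\tau)\|_\cZ\big\|_{L^2_\tau}.
\]
Let $\cD f(\tau)=\int_0^\tau S(\tau-\tau')f(\tau')\,d\tau'$. By \eqref{S-est} and Young's inequality, the maps $S(\cdot):\cX\to\cY_\nu$ and $\cD:\cZ_\nu\to\cY_\nu$ are bounded. Let $\cV=DN(Q)$ be the derivative of the nonlinearity at $Q$. It is a real-linear multiplication operator, and $|\cV(y)|\le C\jb y^{-3}$ by \eqref{decay}.

\begin{theorem}[Decay up to finitely many directions]\label{fred-t}
There are $\nu\in(\frac1p,\frac2p)$, a finite-dimensional real subspace $\cG\subset C_c^\infty(\R)$, and a bounded real-linear map $\cY_\nu\ni h\mapsto(\psi,g)\in\cY_\nu\times\cG$ such that
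\begin{equation}\label{volt}
\psi=h+S(\cdot)g+\cD\cV\psi.
\end{equation}
\end{theorem}

\begin{proof}
Let $H=L^2(\jb y^{-2}dy)$ and $\cH=L^2((0,\infty),e^{2\nu\tau}d\tau;H)$. We view them as real Hilbert spaces and complexify when taking Laplace transforms. Note that $\cY\subset H$ and that $\cV:H\to\cZ$ is bounded. The integral kernel of $S(\tau)$ is bounded by $C(1+\tau^{-1/3})e^{-3\tau/p}$. Hence $K(\tau):=S(\tau)\cV$ is Hilbert--Schmidt on $H$, with the same bound on its norm.

It follows that $\widehat K(\xi)=\int_0^\infty e^{-\xi\tau}K(\tau)\,d\tau$ is compact and holomorphic for $\Re\xi>-3/p$. By the Riemann--Lebesgue lemma, it tends to zero in norm as $|\xi|\to\infty$ with $\Re\xi\ge-2/p$. By the analytic Fredholm theorem, $(I-\widehat K)^{-1}$ has finitely many poles in that half-plane, with principal parts of finite rank. Choose $\nu\in(\frac1p,\frac2p)$ so that no pole lies on $\Re\xi=-\nu$, and let $\cK=\cD\cV$. By the Paley--Wiener theorem, $I-\cK$ is injective on $\cH$, and $h$ lies in its range $\mathcal R$ exactly when $(I-\widehat K)^{-1}\widehat h$ has no pole in $\Re\xi>-\nu$. This amounts to finitely many continuous linear conditions. So $\mathcal R$ is closed and has finite codimension.

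We next show that free evolutions span a complement of $\mathcal R$. Let $\pi:\cH\to\cH/\mathcal R$ be the quotient map. By density, there are $\tau_0>0$ and $h_1,\dots,h_n\in C_c(\R\times(0,\tau_0))$ whose images form a basis. The Volterra equation $\psi_j=h_j+\cK\psi_j$ has a solution in $L^\infty(\R\times(0,\tau_0))$ by \eqref{S-est}. Extend it by zero to $\tau>\tau_0$. If $\Theta$ denotes the right shift by $\tau_0$, then
\[
h_j-(I-\cK)\psi_j=\Theta\big(S(\cdot)g_j\big),\qquad g_j:=\int_0^{\tau_0}S(\tau_0-\tau)\cV\psi_j(\tau)\,d\tau.
\]
Up to a dilation and a constant factor, $g_j$ is an Airy Duhamel integral over a finite time interval with forcing bounded by $C\jb x^{-3}$. So $g_j\in H^1$ by \eqref{kpv} and the unitarity of the Airy flow.

Since $\Theta$ commutes with $\cK$, it induces a linear map on $\cH/\mathcal R$, which sends $\pi(S(\cdot)g_j)$ to $\pi h_j$. The $n$ vectors $\pi(S(\cdot)g_j)$ are therefore independent, and they form a basis. This remains true when the $g_j$ are replaced by $C_c^\infty$ functions sufficiently close to them in $H^1$. Let $\cG$ be the span of these functions. Then $(\psi,g)\mapsto(I-\cK)\psi-S(\cdot)g$ is an isomorphism from $\cH\times\cG$ onto $\cH$. Finally, if $h\in\cY_\nu$, then $\cV\psi\in\cZ_\nu$, and \eqref{volt} gives $\|\psi\|_{\cY_\nu}\le C\|h\|_{\cY_\nu}$.
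\end{proof}

\subsection{The boundary correction}
For $d\in\R$, let $\mathcal A=-\partial_x^3-d\partial_x$ with domain
\[
D(\mathcal A)=\{f\in H^3(0,\ell):f(0)=f(\ell)=f'(\ell)=0\}.
\]
Both $\mathcal A$ and its adjoint are dissipative, so $\mathcal A$ generates a contraction semigroup on $L^2(0,\ell)$, as in \cite{ros}.

\begin{lemma}[Smoothing effect]\label{smooth-l}
For $0<t\le1$, $\|e^{t\mathcal A}f\|_{L^\infty(0,\ell)}\le Ct^{-1/4}\|f\|_{L^2(0,\ell)}$.
\end{lemma}

\begin{proof}
By density we may assume $f\in D(\mathcal A)$. Then $U=e^{t\mathcal A}f$ satisfies Kato's identity
\[
\frac d{dt}\int_0^\ell x|U|^2\,dx+3\int_0^\ell|U_x|^2\,dx=d\int_0^\ell|U|^2\,dx,
\]
so $\int_0^1\|U\|_{H^1}^2\,dt\le C\|f\|_{L^2}^2$. The semigroup is uniformly bounded from $L^2$ to $L^2$ and from $H_0^3$ to $H^3$. Since $[L^2,H_0^3]_{1/3}=H_0^1$ and $[L^2,H^3]_{1/3}=H^1$ (see \cite[Chapter 1]{lm}), it is uniformly bounded from $H_0^1$ to $H^1$. Hence $t\|U(t)\|_{H^1}^2\le C\int_0^t\|U\|_{H^1}^2\,dt'\le C\|f\|_{L^2}^2$. We conclude by $\|U\|_{L^\infty}^2\le2\|U\|_{L^2}\|U_x\|_{L^2}$.
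\end{proof}

For small $T>0$, we introduce the similarity variables
\begin{equation}\label{sim}
L=[3(T-t)]^{1/3}=L_0e^{-\tau},\qquad L_0=(3T)^{1/3},\qquad y=\frac{x-x_*+d(T-t)}L.
\end{equation}
Fix $\chi\in C_c^\infty(0,\ell)$ with $0\le\chi\le1$ and $\chi=1$ near $x_*$. If $T$ is small, then $|y|\ge c_0/L$ wherever $\chi(x)\ne1$.

\begin{theorem}[Boundary correction]\label{bdry-t}
Suppose that $\chi U_0=U_0$ and, on $\R\times(0,T)$,
\begin{equation}\label{F-hyp}
\|U_0\|_{H^1}\le ML_0^{-\frac12-\sigma},\qquad |F(x,t)|\le ML^{-3-\sigma}\big(\jb y^{-3}+L\mathbf 1_{(0,\ell)}(x)\big).
\end{equation}
Let $U$ solve $U_t+U_{xxx}+dU_x=F$, $U(0)=U_0$ on $\R$, and let $U^\ell(t)=e^{t\mathcal A}U_0+\int_0^te^{(t-t')\mathcal A}F(t')\,dt'$. Then
\[
\|U^\ell-\chi U\|_{L^\infty((0,\ell)\times(0,T))}\le CML_0^{\frac14-\sigma}.
\]
\end{theorem}

\begin{proof}
For $j\ge0$, let $L_j=2^{-j}L_0$ and $F_j=F\mathbf 1_{\{L_j/2<L\le L_j\}}$. Let $U_{(j)}$ and $U^\ell_{(j)}$ be the two solutions with forcing $F_j$, with initial datum $U_0$ if $j=0$ and zero otherwise. They vanish outside the time interval $I_j=\{L\le L_j\}$, which has length $L_j^3/3$. In the moving coordinate $\xi=x-x_*+d(T-t)$ the drift disappears, and \eqref{F-hyp} gives
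\[
\|F_j\|_{L_\xi^1L_t^2}+\|F_j\|_{L_t^1L_\xi^2}+\|(1-\chi)F_j\|_{L^2((0,\ell)\times I_j)}\le CML_j^{-\frac12-\sigma}.
\]
By \eqref{kpv} and unitarity, the same bound holds for $U_{(j)}$ in $L^2(I_j;H^2(0,\ell))$. Now
\[
U^\ell_{(j)}-\chi U_{(j)}=\int_0^te^{(t-t')\mathcal A}\Big((1-\chi)F_j-[\partial_x^3+d\partial_x,\chi]U_{(j)}\Big)\,dt'.
\]
This identity is clear for smooth data and follows in general by approximation, using the bounds above. The commutator has order two. By Lemma \ref{smooth-l} and the Cauchy--Schwarz inequality, the right-hand side is bounded by $C|I_j|^{1/4}ML_j^{-\frac12-\sigma}\le CML_j^{\frac14-\sigma}$. Since $\sigma<\frac14$, we may sum over $j$.
\end{proof}

\section{Nonlinear theory: proofs of Theorems \ref{int-t} and \ref{line-t}}\label{nl-s}

Let $k_0=\alpha/(3\beta)$ and $d=(\alpha^2+3\beta\delta)/(3\beta^2)$. If $\kappa<0$, the substitution
\begin{equation}\label{gauge}
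u(x,t)=(\beta/|\kappa|)^{1/p}\,e^{ik_0x+i(\beta k_0^3-\alpha k_0^2-\delta k_0)t}\,v(x,\beta t)
\end{equation}
turns the HNLS equation into
\begin{equation}\label{v-eq}
v_t+v_{xxx}+dv_x=N(v).
\end{equation}
If $\kappa>0$, we replace $v$ by $\bar v$ in \eqref{gauge} and arrive at the same equation. The boundary conditions are unchanged. It therefore suffices to treat \eqref{v-eq}, whose blow-up time we again call $T$. We prove the two theorems together. On the whole line, one takes $\chi\equiv1$ and $w\equiv0$ below and omits every step involving $w$.
\\[2mm]
\noindent\textbf{The iteration map.} Let $\nu$ and $\cG$ be as in Theorem \ref{fred-t}. Fix $\theta\in(p\nu/2,1)$ and set $R=L_0^{-\theta}$. Let $Q_R(y)=\chi_1(y/R)Q(y)$, where $\chi_1\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Choose $\varphi\in C_c^\infty(-3R,3R)$ with $\|\varphi-Q_R\|_{H^1}\le L_0$. By \eqref{decay}, as $T\to0$,
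\begin{equation}\label{phi-small}
\|\varphi-Q\|_\cX\le CR^{-2/p}=o(L_0^\nu),\qquad RL_0\to0.
\end{equation}
We work in the complete metric space
\[
\mathcal B=\big\{(\psi,w):\ \|(\psi,w)\|:=\|\psi\|_{\cY_\nu}+\|w\|_{L^\infty((0,\ell)\times(0,T))}\le L_0^\nu\big\},
\]
where $w$ is extended by zero outside $(0,\ell)$. Given $(\psi,w)\in\mathcal B$, we use the variables \eqref{sim} to define
\[
v(x,t):=\chi(x)L^{-\mu}(Q+\psi)(y,\tau)+w(x,t),\qquad \cN(\psi,w):=N(L^\mu v)-N(Q)-\cV\psi.
\]
Let $(\tilde\psi,g)$ be given by Theorem \ref{fred-t} with $h=S(\cdot)(\varphi-Q)+\cD\cN(\psi,w)$. By \eqref{prof}, $Q=S(\cdot)Q+\cD N(Q)$. Adding this to \eqref{volt}, we see that $U:=L^{-\mu}(Q+\tilde\psi)$ solves $U_t+U_{xxx}+dU_x=F$ on $\R$, with
\begin{equation}\label{UF}
U_0=L_0^{-\mu}(\varphi+g)(y),\qquad F=N(v)+L^{-\mu-3}\cV(\tilde\psi-\psi).
\end{equation}
For small $T$ we have $\chi U_0=U_0$, by \eqref{phi-small}. We set $\tilde w:=U^\ell-\chi U$, with $U^\ell$ as in Theorem \ref{bdry-t}. We claim that $(\psi,w)\mapsto(\tilde\psi,\tilde w)$ is a contraction of $\mathcal B$ when $T$ is small.
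\\[2mm]
\noindent\textbf{Estimation of $\tilde\psi$.} Write $L^\mu v=Q+\psi+r$, where $r=(\chi-1)(Q+\psi)+L^\mu w$. Then
\[
\cN=N_2(\psi+r)+\cV r,\qquad N_2(f):=N(Q+f)-N(Q)-\cV f.
\]
Since $|y|\ge c_0/L$ where $\chi\ne1$, we have, with norms taken in $y$,
\begin{equation}\label{r-est}
\|(\chi-1)Q\|_\cY\le CL^{2/p},\qquad \|L^\mu w\|_\cY\le CL^{2/p}\|w\|_{L^\infty},\qquad \|\cV(\chi-1)\psi\|_\cZ\le CL^2\|\psi\|_\cY.
\end{equation}
Furthermore,
\[
|N_2(f_1)-N_2(f_2)|\le C(|Q|+|f_1|+|f_2|)^{p-1}(|f_1|+|f_2|)|f_1-f_2|.
\]
As $Q\in\cY$, H\"older's inequality gives, on bounded subsets of $\cY$,
\[
\|N_2(f_1)-N_2(f_2)\|_\cZ\le C(\|f_1\|_\cY+\|f_2\|_\cY)\|f_1-f_2\|_\cY.
\]
Because $L=L_0e^{-\tau}$ and $\nu<2/p$, these estimates show that $\|\cN(0,0)\|_{\cZ_\nu}\le CL_0^{2/p}$ and that $\cN:\mathcal B\to\cZ_\nu$ has Lipschitz constant at most $CL_0^\nu$. By Theorem \ref{fred-t} and \eqref{phi-small}, $\|\tilde\psi\|_{\cY_\nu}+\|g\|_{H^1}=o(L_0^\nu)$, and $(\tilde\psi,g)$ has Lipschitz constant at most $CL_0^\nu$ on $\mathcal B$.
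\\[2mm]
\noindent\textbf{Estimation of $\tilde w$.} On $\mathcal B$ we have $|\psi|\le L_0^\nu e^{-\nu\tau}=L^\nu$ and $|L^\mu w|\le L^\nu$. Since $p\nu>1$ and $v$ vanishes outside $(0,\ell)$,
\[
|L^\mu v|^p\le C\big(\jb y^{-3}+L\mathbf 1_{(0,\ell)}(x)\big).
\]
Hence the data \eqref{UF} satisfy \eqref{F-hyp} with $M\le C$. By $|N(v_1)-N(v_2)|\le C(|v_1|^p+|v_2|^p)|v_1-v_2|$, the difference of the data corresponding to two points of $\mathcal B$ satisfies \eqref{F-hyp} with $M\le C\|(\psi_1-\psi_2,w_1-w_2)\|$. By Theorem \ref{bdry-t}, the size and the Lipschitz constant of $\tilde w$ are at most $CL_0^{1/4-\sigma}$. This is $o(L_0^\nu)$ because $p>20$, and the claim follows.
\\[2mm]
\noindent\textbf{Properties of the fixed point.} At the fixed point, $F=N(v)$ and $v=\chi U+\tilde w=U^\ell$ on the interval, while $v=U$ on the line. In both cases, $v$ is a mild $L^2$ solution of \eqref{v-eq} with initial datum $U_0\in C_c^\infty$, and it is bounded on $[0,T']$ for each $T'<T$.

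On such a time interval, $N$ may be replaced by a globally Lipschitz function. We use the following standard fact \cite[Chapter 4]{ch}: in a Hilbert space, a mild solution of a semilinear equation with a Lipschitz nonlinearity and initial datum in the domain of the generator is $C^1$ in time and continuous with values in that domain. Thus $v\in C([0,T);H^3)\cap C^1([0,T);L^2)$, and on the interval $v$ satisfies the boundary conditions. Uniqueness in this class follows from Gr\"onwall's inequality in $L^2$.

By \eqref{r-est}, $\|L^\mu v-Q\|_\cY\le CL^\nu$. Since $Q$ is uniformly continuous and $d(T-t)/L\to0$, this gives \eqref{rate} after undoing \eqref{gauge}. It also gives $\|N(v)\|_{L^2_x}\le CL^{-\frac52-\sigma}$, which is integrable on $(0,T)$. By Duhamel's formula, $v(t)$ converges in $L^2$ as $t\to T^-$.

Finally, split $Q_R$ smoothly into pieces $Q_j$ supported in $\jb y\simeq2^j$, with $1\le2^j\le CR$. By \eqref{decay}, $\|Q_j\|_{L^2}\le C2^{js_c}$ and $\|Q_j'\|_{L^2}\le C2^{j(s_c-1)}$. The remainder $\varphi+g-Q_R$ is bounded in $H^1$. By interpolation and scaling, for $0\le s<s_c$,
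\[
\|U_0\|_{H^s}\le C\sum_{1\le2^j\le CR}(2^jL_0)^{s_c-s}\le C_s(RL_0)^{s_c-s}\longrightarrow0\qquad\text{as }T\to0.
\]
This completes the proofs of Theorems \ref{int-t} and \ref{line-t}.\qed

\appendix

\section{Linear solution formulas via contour integrals}\label{app-s}

Recall that $b\mu=2i+b\sigma$ and $c=3+bx$. Below, $\vartheta>0$ is a small absolute constant.

\begin{proof}[Proof of Lemma \ref{rad-l}]
Define
\[
\Phi(x)=b^{-1/2}\int_0^{\infty e^{-i\pi/6}}t^{\mu-1}e^{i(ct-t^3/3)/b}\,dt.
\]
Applying $\cL$ turns the integrand into $b\,\partial_t(t^\mu e^{i(ct-t^3/3)/b})$, so $\cL\Phi=0$. With $t=ke^u$ and $ck=k^3-2$,
\[
\Phi^{(j)}=b^{-1/2}k^\mu(ik)^j\int e^{(\sigma+j)u}e^{ih(u)/b}\,du,\qquad h(u)=2u+(k^3-2)e^u-\tfrac13k^3e^{3u}.
\]
Here $h'(u)=(1-e^u)(2+k^3e^u+k^3e^{2u})$ and $h''(0)=-2(1+k^3)$. We integrate along $u=r-i\vartheta\tanh r$, $r\in\R$. On the vertical segment joining this point to $r$, we have $h'=h'(r)(1+O(\vartheta))$. Since $h$ is real on $\R$, it follows that on the contour
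\begin{equation}\label{descent}
\Im\big(h(u)-h(0)\big)\ge c_0|\tanh r|\,|1-e^r|\,(1+|k|^3e^{2r}),
\end{equation}
uniformly for $0\le k\le2$. Laplace's method at $u=0$ therefore applies uniformly. The tail $r\to-\infty$ contributes $O(\sigma^{-1}e^{-c_0/b})$, which is negligible by \eqref{eps-range}. We obtain
\[
\Phi^{(j)}=k^\mu(ik)^je^{ih(0)/b-i\pi/4}\Big(\frac\pi{1+k^3}\Big)^{1/2}\big(1+b\,\alpha_j(k,\sigma)+O(b^2)\big),\qquad j=0,1,2,
\]
with $\alpha_j$ bounded and analytic in $k$. Since $\phi'=\Phi''/\Phi-\phi^2$, this proves \eqref{phi-est}. It also gives $q=q_0+O(b)$ with $q_0=\frac34k^2-c$. We have $q_0=0$ at $c=3$, and by \eqref{k-prop},
\[
\frac{dq_0}{dc}=\frac{3k^3}{4(1+k^3)}-1\in\big[-1,-\tfrac13\big]\qquad(c\le3),
\]
with the value $-\frac13$ at $c=3$. As $3-c=3\ve^2\zeta$, we get $\ve^2\zeta\le q_0\le3\ve^2\zeta$ and $q_0=\ve^2\zeta+O(\ve^4\zeta^2)$.

The difference $h(u)-h(0)$ depends on $k$ only through the term $k^3(e^u-\frac13e^{3u}-\frac23)$, which vanishes to second order at $u=0$. So \eqref{descent} and the expansion persist for complex $c$ in a fixed neighborhood of $3$. There $\phi=ik+b\phi_1(c)+O(b^2)$, and Cauchy's estimates allow us to differentiate. With $k_c=dk/dc$ and $\partial_x=b\partial_c$, we get $\phi'=ibk_c+O(b^2)$ and $\phi''=O(b^2)$. The equation for $\phi$ then gives $(c-3k^2)\phi_1=3kk_c-\sigma$, and
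\[
q=q_0-\tfrac32ib\,(k\phi_1+k_c)+O(b^2).
\]
At $c=3$ we have $k=2$, $k_c=\frac29$ and $\phi_1=\frac\sigma9-\frac4{27}$. Hence the second term equals $ib\frac{1-3\sigma}9=i\frac{p-9}{3p}\ve^3$ at $c=3$, and it varies by $O(b|c-3|)$. This proves \eqref{q-exp} for $c$ near $3$. Elsewhere $\ve^2\zeta\ge c_0$, and \eqref{q-exp} follows from $q=q_0+O(b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{out-l}]
Define
\[
P_+(x)=\int_0^\infty r^{\mu-1}e^{-(cr+r^3/3)/b}\,dr.
\]
As above, $\cL P_+=0$. For $c>0$ we have $|P_+^{(j)}|\le\Gamma(\sigma+j)(c/b)^{-\sigma-j}$. In the double integral for $|P_+|^2$, substitute $(r,r')=(\rho t,\rho(1-t))$ and expand $e^{\rho^3t(1-t)/b}$ in a power series. The integrals in $t$ are beta integrals, and
\[
|P_+(x)|^2=\int_0^\infty\rho^{2\sigma-1}e^{-(c\rho+\rho^3/3)/b}\sum_{n=0}^\infty\frac{\rho^{3n}}{b^nn!}\frac{|\Gamma(\mu+n)|^2}{\Gamma(2\sigma+2n)}\,d\rho.
\]
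This is positive and decreasing in $x$.

Next, let $h(r)=2i\log r-3r-\frac13r^3$, so that $h'(r)=-(r-i)^2(r+2i)/r$ and
\[
(\partial_x+i)^jP_+=\int_0^\infty(i-r)^jr^{\sigma-1}e^{h(r)/b}e^{-rx}\,dr.
\]
We deform the contour to the arc $r=ite^{i\vartheta(1-t)}$, $0<t\le1$, followed by the ray $r=i+t$, $t\ge0$. On the ray, $\Re h'\le-t^2$. For the arc, note that $\Re h(it)=\Re h(i)$ and that, for $0\le\theta\le\vartheta(1-t)$,
\[
\Re\partial_\theta h(ite^{i\theta})=-\Re\big[(1-te^{i\theta})^2(2+te^{i\theta})\big]\le-(1-t)^2.
\]
Thus $\Re(h(r)-h(i))\le-c_0|r-i|^3$ on the whole contour.

Put $r=i+\ve s$, so that $e^{-rx}=e^{-ix}e^{s\zeta}$, and factor out $e^{h(i)/b}$. Since $\zeta\le2\log p$, the part $|s|\ge(\log p)^2$ is smaller than any power of $\ve$; the singularity of $r^{\sigma-1}$ at the origin costs only a factor $p$. On the remaining part,
\[
r^{\sigma-1}e^{(h(r)-h(i))/b}=i^{\sigma-1}e^{-s^3/3}(1+O^*(\ve)).
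\]
The $s$-contour arrives through the sector $-\frac{5\pi}6<\arg s<-\frac\pi2$ and leaves along the positive axis. Completing it to infinity has a negligible effect, and the classical integral representations of the Airy functions give
\[
\int_{\infty e^{-2\pi i/3}}^{\infty}s^je^{s\zeta-s^3/3}\,ds=\pi B^{(j)}(\zeta).
\]
Finally, $\Re s\le0$ on the arc. So the integral of $|e^{s\zeta-s^3/3}|$ over the part $|s|\le(\log p)^2$ is at most $C+\int_0^\infty e^{s\zeta-s^3/3}\,ds\le C|B(\zeta)|$. This proves \eqref{out-exp} with $C_{p,b}=\pi\ve\,i^{\sigma-1}e^{h(i)/b}$.
\end{proof}

\end{document}
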